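\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\F}{\mathbb F}
\newcommand{\Ex}{\mathbb E}

\title{A short proof that matroid flat counts are not unimodal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Divoux, Lowen, and Wang disproved Rota's conjecture that the numbers of flats of each rank in a matroid form a unimodal sequence. We give a shorter disproof by a different mechanism: take $1000$ random vectors in $\F_{16}^{430}$ and form the free coextension of their matroid. One expectation shows that, with positive probability, the result is a counterexample.
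\end{abstract}

\maketitle

\section{Introduction}

For a matroid $M$ of rank $r$, write $W_k=W_k(M)$ for the number of its flats of rank $k$. In 1970, Rota \cite{Rota} predicted that these numbers first rise and then fall.

\begin{conjecture}\label{conj}
Every matroid has unimodal flat counts: for some index $m$,
\[
W_0\le\dots\le W_m\ge\dots\ge W_r.
\]
\end{conjecture}

Mason \cite{Mason} went further and conjectured that the sequence is log-concave. Both predictions hold in low ranks. The sequence is nondecreasing up to rank $\lfloor r/2\rfloor$, by Huh and Wang \cite{HW} in the realizable case and by Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW} in general. A recent preprint of Dong, Liu, and Mao \cite{DLM} establishes log-concavity at $W_2$.

In high ranks both predictions fail. Larson \cite{Larson} found a generalized theta graph whose flat counts are not log-concave, and Divoux, Lowen, and Wang \cite{DLW} then refuted Conjecture~\ref{conj}. Their argument has three steps. They estimate four consecutive flat counts of Larson's graphs by a case analysis in the dual matroid. They determine the flats of Whittle's $q$-lift \cite{Whittle,BQ}, an operation which roughly multiplies $W_k$ by $q^k$. Finally, they choose a prime $q$ for which the rescaled sequence dips. The four authors later used the same method to obtain any prescribed number of peaks \cite{DLLW}. The smallest non-unimodal example they report has $4957$ elements.

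This note gives a simpler proof of the theorem of \cite{DLW}, with a smaller matroid.

\begin{theorem}\label{thm:main}
Some matroid on $1001$ elements satisfies $W_{428}>W_{429}<W_{430}$. In particular, Conjecture~\ref{conj} fails.
\end{theorem}

The matroid is the free coextension of a random configuration of vectors. The proof needs no prior failure of log-concavity, no $q$-lift, and no enumeration of the flats of a particular matroid. It compares flat counts directly with binomial coefficients. Unlike the examples of \cite{DLW,DLLW}, ours is not explicit, since the vectors are chosen by averaging.

The tools are standard. Brylawski \cite{Brylawski} and Lenz \cite{Lenz} used the free coextension to relate independent sets to the characteristic polynomial. The description of its flats is well known, and is a special case of the one for free products in \cite{CS}. Matroids of random vectors over a finite field were studied by Kelly and Oxley \cite{KO}. What is new here is that combining the two breaks unimodality.

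\subsection*{Overview of later sections.}
Section~\ref{sec:prelim} fixes notation and explains where the dip comes from. Section~\ref{sec:coext} bounds the flat counts of a free coextension, and Section~\ref{sec:random} records three estimates for random vectors. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Our terminology follows \cite{Oxley}. For a matroid $N$ with rank function $r_N$, let $I_k=I_k(N)$ be the number of independent sets of size $k$, and let $J_k=J_k(N)$ be the number of those which are also flats.

The following picture motivates the construction but is not used in the proofs. If $N$ has $n$ elements and most of its $k$-sets are independent, then its free coextension has about $\binom nk+J_{k-1}$ flats of rank $k$. We want the second term to vanish abruptly while the first is growing slowly.

Random vectors do this. Among $n$ random vectors in $\F_q^d$ with $q$ large, a given $k\le d$ of them are usually independent, and their span contains about $(n-k)q^{k-d}$ of the others. So if $q^2\ll n-d\ll q^3$, most sets of size $d-3$ are flats, while few sets of size $d-2$ or $d-1$ are. For $d\approx 3n/7$, the coefficients $\binom n{d-3},\dots,\binom nd$ are roughly proportional to $27,36,48,64$. The flat counts of the coextension in ranks $d-2$, $d-1$, $d$ should then be roughly proportional to
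\[
36+27,\qquad 48,\qquad 64,
\]
and the middle number is the smallest.

\section{Free coextensions}\label{sec:coext}

Let $N$ be a matroid on an $n$-element set $E$. Its \emph{free coextension} $M$ is obtained by adding a new element $z$ freely to the dual of $N$ and dualizing again; see \cite[Chapter~7]{Oxley}. Equivalently, $M$ is the matroid on $E\cup\{z\}$ with rank function
\[
r_M(S)=\min\{\abs S,\ r_N(S)+1\},\qquad r_M(S\cup\{z\})=r_N(S)+1\qquad(S\subseteq E).
\]

\begin{lemma}\label{lem:coext}
For $1\le k\le n$,
\[
I_k(N)+J_{k-1}(N)\ \le\ W_k(M)\ \le\ \binom nk+J_{k-1}(N).
\]
\end{lemma}

\begin{proof}
Let $S\subseteq E$. By the second rank formula, $S\cup\{z\}$ is a rank $k$ flat of $M$ exactly when $S$ is a rank $k-1$ flat of $N$. If $S$ is dependent in $N$, then $r_M(S)=r_M(S\cup\{z\})$, so $S$ is not a flat of $M$. If $S$ is independent in $N$, then $r_M(S)=\abs S$ and adding any new element raises this rank, so $S$ is a flat of $M$. Hence
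\[
W_k(M)=I_k(N)+W_{k-1}(N)=I_k(N)+J_{k-1}(N)+D,
\]
where $D$ counts the dependent flats of $N$ of rank $k-1$. Each such flat is the closure of a dependent $k$-set, namely a basis of the flat together with one more of its elements. Therefore $0\le D\le\binom nk-I_k(N)$.
\end{proof}

\section{Random vectors}\label{sec:random}

Choose $v_1,\dots,v_n\in\F_q^d$ uniformly and independently at random, where $d\le n$. Let $N$ be the matroid on $\{1,\dots,n\}$ that they represent; it may have loops and parallel elements.

\begin{lemma}\label{lem:random}
Fix a set $S\subseteq\{1,\dots,n\}$ of size $k\le d$, and put $p=q^{k-d}$. Then
\begin{align*}
\Pr(S\text{ is dependent})&\le p/(q-1),\\
\Pr(S\text{ is an independent flat})&\le e^{-(n-k)p},\\
\Pr(S\text{ is not an independent flat})&\le (n-k+1)p.
\end{align*}
\end{lemma}

\begin{proof}
If $S$ is dependent, then one of its vectors lies in the span of the earlier ones. This has probability at most $(1+q+\dots+q^{k-1})/q^d\le p/(q-1)$.

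Now condition on the vectors of $S$, and suppose they are linearly independent. Each of the other $n-k$ vectors falls in their span with probability $p$, independently of the rest. So $S$ is a flat with conditional probability $(1-p)^{n-k}$, which lies between $1-(n-k)p$ and $e^{-(n-k)p}$. The upper estimate gives the second bound. The lower estimate, together with the first bound, gives the third.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $N$ as in Section~\ref{sec:random} with $n=1000$, $d=430$, and $q=16$. Write $B_k=\binom{1000}{k}$ and $u=B_{429}/48$. The successive ratios of $B_{427},\dots,B_{430}$ are $\frac{573}{428}$, $\frac{572}{429}=\frac43$, and $\frac{571}{430}$, so
\[
26u<B_{427}<27u,\qquad B_{428}=36u,\qquad B_{429}=48u,\qquad 63u<B_{430}<64u.
\]
Consider the following sum of four nonnegative counts:
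\[
X=(B_{427}-J_{427})+J_{428}+(B_{428}-I_{428})+(B_{430}-I_{430}).
\]
For $k=427$, $428$, $430$, the value of $p$ in Lemma~\ref{lem:random} is $1/4096$, $1/256$, $1$, respectively. By that lemma and linearity of expectation,
\[
\frac{\Ex[X]}{u}\le\frac{27\cdot574}{4096}+\frac{36}{e^2}+\frac{36}{15\cdot256}+\frac{64}{15}<4+5+0.5+4.5=14.
\]
Fix vectors for which $X<14u$, and let $M$ be the free coextension of the resulting matroid $N$. Then $M$ has $1001$ elements, and Lemma~\ref{lem:coext} gives
\begin{align*}
W_{428}(M)-W_{429}(M)&\ge I_{428}+J_{427}-B_{429}-J_{428}\\
&\ge B_{428}+B_{427}-B_{429}-X>(36+26-48-14)u=0,\\[4pt]
W_{430}(M)-W_{429}(M)&\ge I_{430}-B_{429}-J_{428}\\
&\ge B_{430}-B_{429}-X>(63-48-14)u>0.\qedhere
\end{align*}
\end{proof}

\begin{remark}
Like the earlier counterexamples, $M$ is representable over a finite field. Choose $x_1,\dots,x_{1000}$ in a finite extension of $\F_{16}$, linearly independent over $\F_{16}$. Represent $i$ by $(v_i,x_i)$ and $z$ by $(0,1)$. A nontrivial relation $\sum_{i\in S}c_iv_i=0$ over $\F_{16}$ has $\sum_{i\in S}c_ix_i\ne0$, so every dependent set of $N$ now spans $(0,1)$. These vectors therefore have the rank function given in Section~\ref{sec:coext}.
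\end{remark}

\subsection*{How the counterexample was found.}
Larson's matroid \cite{Larson} is the free coextension of a direct sum of three circuits, with the short path of the theta graph as $z$. The older non-Sperner example of Dilworth and Greene \cite{DG} is likewise the free coextension of a direct sum of two-element circuits. Sorting the flats of these examples by whether they contain $z$ suggested looking for a matroid in which the flats through $z$ run out while the others are still increasing in number. Replacing the sum of circuits by random vectors makes this transition sharp enough.

\end{document}
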